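\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Realizing Triples of Geometric Permutations of Size Five\\
by Perturbing Crossing Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Goaoc, Holmsen and Nicaud showed, by a computer enumeration, that any
  three orderings of five elements are induced by three lines on some
  family of disjoint convex sets in $\R^3$. We give a short proof that
  needs no computer. It consists of two explicit constructions and a
  three-case argument showing that one of them always applies. We also
  give a direct proof of their theorem on the pattern $(1234,2143)$.
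\end{abstract}

\section{Introduction}

An oriented line that meets every member of a family of pairwise
disjoint convex sets in $\R^3$ visits these sets in a definite order.
Taken up to reversal, this order is a \emph{geometric permutation} of
the family. Call a triple of permutations \emph{realizable} if some
family is visited in these three orders by three oriented lines, and
\emph{forbidden} otherwise.

Asinowski and Katchalski~\cite{AK} found a forbidden triple on six
elements, namely $(123456,\allowbreak 321654,\allowbreak 246135)$.
Goaoc, Holmsen and Nicaud~\cite{GHN} proved that six is the smallest
size at which this can happen. Their proof rests on an exhaustive
computation. We show that the result follows from a few affine
functions and the pigeonhole principle.

\subparagraph{Conventions.}

A permutation is written as a word that lists the sets in the order of
their visit, and its \emph{size} is the number of letters. Renaming the
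letters, reordering the triple, or reversing one of the words has no
effect on realizability. The \emph{ends} of a word $pquvw$ are the
letters $p$ and $w$, and its \emph{end pairs} are the sets $\{p,q\}$
and $\{v,w\}$. Two words on the same five letters are \emph{twins} if
they have the same two end pairs. Thus the twins of $12345$ are
$12345$, $21345$, $12354$, $21354$ and their reverses.

\subsection{Contributions}

We give new proofs of the two geometric theorems of~\cite{GHN}. Both
proofs are self-contained.

\subparagraph{Size five.}

Our main contribution is an elementary proof of the following result.

\begin{theorem}[{\cite[Theorem~1]{GHN}}]\label{thm:five}
  For any three permutations of five letters, there are five pairwise
  disjoint convex sets in $\R^3$ and three oriented lines that meet
  them in these three orders.
\end{theorem}

\noindent
If two of the words are twins, we place them on two nearly equal lines
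(Proposition~\ref{p:twins}). Otherwise we place one word on a line that
the other two lines nearly cross. Exact crossings may force some of the
sets to intersect, and we remove these intersections by moving the lines
slightly apart. This succeeds unless a simple obstruction occurs
(Proposition~\ref{p:frame}), and the roles of the three words can always
be assigned so that it does not (Lemma~\ref{l:choice}).

\subparagraph{Size four.}

For oriented lines $\ell$ and $m$, the \emph{side operator}
$\ell\odot m$ is the orientation of the tetrahedron formed by two points
of $\ell$ and two points of $m$, each pair taken in the order of its
line. It is zero exactly when the lines are coplanar.

\begin{theorem}[{\cite[Theorem~2]{GHN}}]\label{thm:side}
  Suppose that four pairwise disjoint convex sets in $\R^3$ are met in
  the order $1234$ by the oriented lines $\ell_1$ and $\ell_2$, and in
  the order $2143$ by the oriented line $\ell_3$. Then
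  $\ell_1\odot\ell_3=\ell_2\odot\ell_3$.
\end{theorem}

\noindent
This too was obtained by computer in~\cite{GHN}. We prove it in
Section~\ref{s:side}, independently of Theorem~\ref{thm:five}.

\subsection{Discussion and related work}

\subparagraph{Geometric transversals.}

Geometric permutations were introduced in the 1980s~\cite{KLZ}, and they
are a key tool in Tverberg's proof of Gr\"unbaum's conjecture on line
transversals to translates~\cite{T}. A family of $n$ disjoint convex
sets in $\R^3$ has $O(n^3\log n)$ of them~\cite{RKS}. The hope of
improving such bounds is one reason to study small forbidden triples.

\subparagraph{The computer-aided proof.}

To our knowledge, the only earlier proof of Theorem~\ref{thm:five} is
that of~\cite{GHN}. It encodes realizations as a semi-algebraic set by
means of a triangle intersection test, turns the emptiness of this set
into a question about linear orders, and runs a program on all the
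instances. That method gives more than the two theorems above, in
particular a decision algorithm and the list of forbidden triples of
size six. We do not reprove these further results.

\subparagraph{Earlier ideas.}

Three of our ingredients are known. The use of triangles with one vertex
on each line follows~\cite{GHN}. Our first construction starts from the
standard realization of two permutations by segments joining two skew
lines, which is recalled there. Finally, it is classical to record the
position of the crossing point of two transversals, and to note that two
sets cannot be met in opposite orders by two rays from that point. This
is the basis of the usual proof that $(1234,2143)$ cannot be realized in
the plane, and it underlies both the work of Aronov and
Smorodinsky~\cite{AS} and the tagged permutations of~\cite{GHN}. What we
add is a way to perturb these degenerate configurations and a rule for
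choosing among them.

\section{Parameterization and separation}
\label{s:setup}

\subparagraph{Triangles.}

Given three words, we shall choose three parameterized lines. On each
line we mark five points with the five letters, so that the corresponding
word is read as the parameter increases. Let $T_a$ be the convex hull of
the three points marked $a$. If the sets $T_a$ are pairwise disjoint,
then they cut each line in disjoint intervals, each containing its marked
point. They therefore realize the triple.

\subparagraph{Separation.}

An affine function on $\R^3$ \emph{separates} the pair $\{a,b\}$ if it is
positive at the three points marked with one of these letters and
negative at the three points marked with the other. In that case $T_a$
and $T_b$ are disjoint.

Our marked points will depend continuously on a parameter $\eps\ge0$.
There are finitely many pairs, so it suffices to show that each pair is
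separated for all sufficiently small $\eps>0$. Since separation is
defined by strict inequalities, this holds in particular for every pair
that is separated at $\eps=0$.

\section{Two constructions}
\label{s:constructions}

\subsection{Twins}

\begin{proposition}\label{p:twins}
  A triple of words of size five that contains two twins is realizable.
\end{proposition}

\begin{proof}
  We may assume that $\pi_1=12345$ and
  $\pi_2\in\{12345,21345,12354,21354\}$. Let $r_a$ be the position of
  the letter $a$ in the third word $\pi_3$. Pick $s$ strictly between
  $r_1$ and $r_2$, and $s'\ne s$ strictly between $r_4$ and $r_5$. Put
  \[ \varphi(y,z)=\pm(y-sz), \qquad \psi(y,z)=\pm(y-s'z), \]
  with the signs chosen so that $\varphi(r_1,1)<0<\varphi(r_2,1)$ and
  $\psi(r_4,1)<0<\psi(r_5,1)$. These two linear forms are independent,
  so there is an affine map $D\colon\R\to\R^2$ with
  \[ \varphi(D(t))=-2\left(t-\tfrac32\right), \qquad
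     \psi(D(t))=-2\left(t-\tfrac92\right). \]
  Consider the lines
  \[ \ell_1(t)=(t,0,0), \qquad \ell_2(t)=(t,\eps D(t)), \qquad
     \ell_3(t)=(0,t,1), \]
  and mark the $k$th letter of $\pi_i$ at the point $\ell_i(k)$.

  Suppose first that $\pi_1$ and $\pi_2$ order $a$ and $b$ in the same
  way. At $\eps=0$ the lines $\ell_1$ and $\ell_2$ coincide, and some
  point of this line has both marks $a$ strictly on one side and both
  marks $b$ strictly on the other. The function
  $\alpha x+\beta y+\gamma z+\delta$ restricts to $\alpha t+\delta$ on
  $\ell_1$ and to $\beta t+\gamma+\delta$ on $\ell_3$. These two
  restrictions can be prescribed independently, so $\{a,b\}$ is
  separated at $\eps=0$.

  If $\pi_2$ exchanges $1$ and $2$, take
  $h=\varphi(y,z)+\eps(x-\frac32)$. Its restrictions to $\ell_1$,
  $\ell_2$ and $\ell_3$ are
  \[ \eps\left(t-\tfrac32\right), \qquad -\eps\left(t-\tfrac32\right),
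     \qquad \varphi(t,1)-\tfrac32\eps. \]
  For small $\eps>0$, it is thus negative at the marks $1$ and positive
  at the marks $2$. If $\pi_2$ exchanges $4$ and $5$, the function
  $\psi(y,z)+\eps(x-\frac92)$ separates them in the same way.
\end{proof}

\subsection{A spine and two legs}

\subparagraph{Definitions.}

A \emph{frame} $(\sigma;\pi,\pi')$ consists of three words on the same
five letters, the \emph{spine} $\sigma$ and the \emph{legs}
\[ \pi=p\,q\,u\,v\,w, \qquad \pi'=p'q'u'v'w', \]
such that $\{p,q\}$ and $\{p',q'\}$ have exactly one letter in common.
Exactly two letters then lie outside $\{p,q,p',q'\}$, and we call them
\emph{free}. Let $d$ be the free letter that comes first in $\pi$, and
$d'$ the one that comes first in $\pi'$. The free letters are two of
$u,v,w$, so $d\in\{u,v\}$. Likewise $d'\in\{u',v'\}$.

We say that the leg $\pi$ is \emph{blocked} if both of the following
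hold.
\begin{itemize}
\item[(B1)] In the word $\sigma$, the letter $p$ lies between $q$ and
  $d$, and the letter $w$ lies between $u$ and~$v$.
\item[(B2)] The set $\{p',q'\}$ contains exactly one of $p$ and $w$.
\end{itemize}
The definition for $\pi'$ is obtained by exchanging primed and unprimed
letters.

\begin{proposition}\label{p:frame}
  A frame in which neither leg is blocked is realizable.
\end{proposition}

\begin{proof}
  Let $x_a\in\{1,\dots,5\}$ be the position of $a$ in $\sigma$, and put
  \[ \xi=x_d+\tfrac1{10}(x_u-x_d), \qquad
     \xi'=x_{d'}+\tfrac1{10}(x_{u'}-x_{d'}). \]
  Note that $|\xi-x_d|<\frac12$ and $|\xi'-x_{d'}|<\frac12$. We use the
  lines
  \[ \ell_0(t)=(t,0,0), \qquad \ell(t)=(\xi,\,t,\,\eta\eps), \qquad
     \ell'(t)=(\xi',\,\eta'\eps,\,t), \]
  where the signs $\eta,\eta'\in\{-1,1\}$ will be fixed shortly. We mark
  each letter $a$ at $\ell_0(x_a)$, $\ell(y_a)$ and $\ell'(z_a)$, where
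  \[ (y_p,y_q,y_u,y_v,y_w)=(z_{p'},z_{q'},z_{u'},z_{v'},z_{w'})
     =(-2,-1,1,2,3). \]
  The three lines then carry the words $\sigma$, $\pi$ and $\pi'$.

  Say that $\ell$ \emph{splits} $\{a,b\}$ if $y_a$ and $y_b$ have
  opposite signs. If it does not, and $|y_a|<|y_b|$, call $a$ the
  \emph{inner} and $b$ the \emph{outer} letter of the pair on $\ell$.
  The same terms apply to $\ell'$. We use the following fact about
  either line.
  \begin{itemize}
  \item[$(*)$] Let $c\in\R$. If the pair is split, or if $c$ is nonzero
    and has the sign that we want at the inner letter, then for a
    suitable $\beta$ the function $c+\beta t$ takes the wanted opposite
    signs at the two marks.
  \end{itemize}
  Indeed, in the first case take $|\beta|$ large with the appropriate
  sign, and in the second let the function vanish midway between the
  marks.

  \medskip\noindent\emph{Conflicts.}
  A \emph{conflict of $\ell$} is a pair that is split by $\ell'$ but not
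  by $\ell$, and whose inner letter $a$ and outer letter $b$ on $\ell$
  are such that $x_b$ lies in the closed interval with endpoints $x_a$
  and $\xi$. We claim that $z_b$ has the same sign for all conflicts of
  $\ell$.

  The pairs not split by $\ell$, with the inner letter written first,
  are $(q,p)$, $(u,v)$, $(u,w)$ and $(v,w)$. The pair $(u,v)$ is not a
  conflict, since $\xi$ equals $x_u$ or lies strictly between $x_u$ and
  $x_v$. In the other three pairs the outer letter $b$ differs from $d$,
  so $\xi$ and $x_d$ are strictly on the same side of $x_b$. Such a pair
  $(a,b)$ can therefore be a conflict only if $b$ lies between $a$ and
  $d$ in $\sigma$. For $(q,p)$, this is the first half of~(B1). One of
  $(u,w)$ and $(v,w)$ is $(d,w)$, which is not a conflict, and for the
  other the condition is the second half of~(B1).

  So there are at most two conflicts. If there are two, then (B1) holds
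  and their outer letters are $p$ and $w$. As $\pi$ is not blocked, (B2)
  then fails, which means that $z_p$ and $z_w$ have the same sign. This
  proves the claim.

  We can thus choose $\eta$ so that
  \begin{equation}\label{eq:sign}
    \eta z_a>0>\eta z_b \quad\text{for every conflict of $\ell$ with
    inner letter $a$ and outer letter $b$.}
  \end{equation}
  We define the conflicts of $\ell'$ and choose $\eta'$ symmetrically.

  \medskip\noindent\emph{Pairs that are not conflicts.}
  Let $\{a,b\}$ be a conflict of neither line. At $\eps=0$, a function
  $f(x)+\beta y+\gamma z$ with $f$ affine restricts to $f(t)$ on
  $\ell_0$, to $f(\xi)+\beta t$ on $\ell$, and to $f(\xi')+\gamma t$ on
  $\ell'$. By $(*)$, the pair is separated if we can find $f$ with
  opposite signs at $x_a$ and $x_b$ such that
  \begin{itemize}
  \item if $\ell$ does not split the pair and $i$ is its inner letter on
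    $\ell$, then $f(\xi)f(x_i)>0$;
  \item if $\ell'$ does not split the pair and $i'$ is its inner letter
    on $\ell'$, then $f(\xi')f(x_{i'})>0$.
  \end{itemize}
  If both lines split the pair, these two conditions are void. If only
  $\ell'$ splits it and $a$ is inner on $\ell$, then $x_a$ and $\xi$ are
  strictly on the same side of $x_b$, as the pair is not a conflict. We
  let $f$ change sign close to $x_b$ on that side. The case where only
  $\ell$ splits the pair is symmetric.

  Finally, suppose that neither line splits the pair. Each of the three
  letters of $\{p,q\}\cup\{p',q'\}$ is determined by which of these two
  sets contain it, so $a$ and $b$ are the free letters. Hence $i=d$ and
  $i'=d'$. The function $f(x)=x-\frac12(x_a+x_b)$ has absolute value at
  least $\frac12$ at $x_a$ and at $x_b$. It meets both conditions,
  because $|\xi-x_d|<\frac12$ and $|\xi'-x_{d'}|<\frac12$.

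  \medskip\noindent\emph{Separating a conflict.}
  By symmetry, it is enough to treat a conflict of $\ell$, with inner
  letter $a$ and outer letter $b$. Take an affine function $f$ with
  $f(x_a)>0>f(x_b)$, scaled so that $1+f(\xi)>0$. By $(*)$, there is a
  $\beta$ for which $1+f(\xi)+\beta t$ is positive at $y_a$ and negative
  at $y_b$. The function $h=\eta z+\eps(f(x)+\beta y)$ restricts to
  \[ \eps f(t) \ \text{ on } \ell_0, \qquad
     \eps\,(1+f(\xi)+\beta t) \ \text{ on } \ell, \qquad
     \eta t+\eps f(\xi')+\eps^2\beta\eta' \ \text{ on } \ell'. \]
  In view of~\eqref{eq:sign}, for small $\eps>0$ it is positive at the
  three marks $a$ and negative at the three marks~$b$.
\end{proof}

\section{Combinatorial analysis}
\label{s:choice}

It remains to decide which word serves as the spine and in which
direction each leg is read.

\begin{lemma}\label{l:choice}
  Three words on five letters, no two of which are twins, can be
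  reordered and reversed so as to form a frame in which neither leg is
  blocked.
\end{lemma}

\begin{proof}
  We begin with two remarks. First, any two of the words can be made the
  legs of a frame by suitable reversals. Indeed, each end pair of one
  word meets an end pair of the other, since the latter two pairs miss
  only one letter. If none of these intersections were a single letter,
  the words would be twins.

  Second, (B1) requires that neither end of the leg be an end of the
  spine. So \emph{a leg that shares an end with the spine is not
  blocked.}

  \medskip\noindent\emph{Case 1: one word shares an end with each of the
  other two.} We take it as the spine and apply the two remarks.

  \medskip
  Assume from now on that Case~1 does not occur. There are six ends and
  only five letters, so two of the words, $\rho$ and $\tau$, share an
  end. The third word then shares an end with neither of them. We rename
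  the letters so that it reads $12345$; the ends of $\rho$ and $\tau$
  now lie in $\{2,3,4\}$. This situation is preserved by the
  \emph{mirror} operation, which renames each $i$ as $6-i$ and reverses
  all three words.

  \medskip\noindent\emph{Case 2: an end pair of $\rho$ or $\tau$ is
  contained in $\{2,3,4\}$.} Say it is an end pair of $\tau$. It
  contains $2$ or $4$, and after mirroring we may assume that it
  contains $2$. Reverse $\tau$ if necessary so that it begins with this
  pair. Then $(\rho;12345,\tau)$ is a frame. The leg $\tau$ shares an
  end with the spine. For the leg $12345$, condition (B2) fails, because
  the first pair of $\tau$ contains neither $1$ nor $5$.

  \medskip\noindent\emph{Case 3: every end pair of $\rho$ and $\tau$
  contains $1$ or $5$.} As $1$ and $5$ are not ends of these words,
  after reversals we have
  \[ \rho=a\,1\,b\,5\,c, \qquad \tau=a'\,1\,b'\,5\,c', \qquad
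     \{a,b,c\}=\{a',b',c'\}=\{2,3,4\}. \]
  Since $\rho\ne\tau$, we have $a\ne a'$ or $c\ne c'$, and after
  mirroring we may assume that $a\neq a'$. Then $(12345;\rho,\tau)$ is a
  frame. Suppose that $\rho$ is blocked. By (B2), the set $\{a',1\}$
  contains $a$ or $c$, so $a'=c$. The free letters are then $b$ and $5$,
  and $d=b$. Now (B1) reads $1<a<b$ and $b<c<5$. Hence $\rho=21354$,
  which is a twin of $12345$, a contradiction. By symmetry, $\tau$ is
  not blocked either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
  If two of the words are twins, apply Proposition~\ref{p:twins}.
  Otherwise, apply Lemma~\ref{l:choice} and then
  Proposition~\ref{p:frame}.
\end{proof}

\section{The side operator}
\label{s:side}

We prove Theorem~\ref{thm:side} by moving $\ell_1$ to $\ell_2$ through
lines that are skew to $\ell_3$.

\begin{proof}[Proof of Theorem~\ref{thm:side}]
  In each of the four sets, choose one point on each line, and let $C_i$
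  be the convex hull of the points chosen in the $i$th set. The $C_i$
  are disjoint and compact. So for each $ij\in\{12,34,13,24\}$ there is
  an affine function $h_{ij}$ that is negative on $C_i$ and positive on
  $C_j$. Along each of the three lines, the zero of $h_{12}$ lies
  between $C_1$ and $C_2$, and it precedes the zero of $h_{34}$, which
  lies between $C_3$ and $C_4$. We parameterize each line affinely so
  that these zeros have parameters $0$ and $1$. This agrees with the
  orientations.

  Because of the order $1234$, both $m=\ell_1$ and $m=\ell_2$ have the
  following properties: the four functions $h_{ij}$ increase strictly
  along $m$, and
  \[ h_{12}(m(0))=h_{34}(m(1))=0, \qquad h_{24}(m(0))<0<h_{13}(m(1)). \]
  These properties pass to convex combinations, so they hold for
  $m=(1-\lambda)\ell_1+\lambda\ell_2$ for every $\lambda\in[0,1]$. Along
  $\ell_3$, the order $2143$ makes $h_{12}$ and $h_{34}$ decrease and
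  $h_{13}$ and $h_{24}$ increase, and it gives
  \[ h_{13}(\ell_3(0))<0<h_{24}(\ell_3(1)). \]

  No such $m$ is parallel to $\ell_3$, since $h_{12}$ and $h_{13}$ vary
  in the same direction along $m$ and in opposite directions along
  $\ell_3$. Suppose that $m(s)=\ell_3(t)$. Evaluating $h_{12}$ and
  $h_{34}$ at this point shows that $s$ has the sign of $-t$ and that
  $s-1$ has the sign of $1-t$. If $s\ge0$, then $t\le0$ and hence $s>1$,
  so that $h_{13}(m(s))>0>h_{13}(\ell_3(t))$. If $s<0$, then $t>1$, so
  that $h_{24}(m(s))<0<h_{24}(\ell_3(t))$. Both conclusions are absurd.

  The points $m(0),m(1),\ell_3(0),\ell_3(1)$ are therefore never
  coplanar. By continuity, their orientation is the same for $\lambda=0$
  and for $\lambda=1$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AS}
B.~Aronov and S.~Smorodinsky.
Geometric permutations induced by line transversals through a fixed point.
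\emph{Discrete Comput. Geom.}, 34:285--294, 2005.

\bibitem{AK}
A.~Asinowski and M.~Katchalski.
Forbidden families of geometric permutations in $\R^d$.
\emph{Discrete Comput. Geom.}, 34:1--10, 2005.

\bibitem{GHN}
X.~Goaoc, A.~Holmsen, and C.~Nicaud.
An experimental study of forbidden patterns in geometric permutations by
combinatorial lifting.
In \emph{35th International Symposium on Computational Geometry (SoCG 2019)},
LIPIcs 129, pages 40:1--40:16, 2019. arXiv:1903.03014.

\bibitem{KLZ}
M.~Katchalski, T.~Lewis, and J.~Zaks.
Geometric permutations for convex sets.
\emph{Discrete Math.}, 54:271--284, 1985.

\bibitem{RKS}
N.~Rubin, H.~Kaplan, and M.~Sharir.
Improved bounds for geometric permutations.
\emph{SIAM J. Comput.}, 41:367--390, 2012. arXiv:1007.3244.

\bibitem{T}
H.~Tverberg.
Proof of Gr\"unbaum's conjecture on common transversals for translates.
\emph{Discrete Comput. Geom.}, 4:191--203, 1989.

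\end{thebibliography}

\end{document}
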